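# Inducing and destroying stochastic synchronization in coupled neuron models by local delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two coupled excitable FitzHugh–Nagumo systems with independent noise sources, one of which receives time-delayed feedback. Simulations have shown that such feedback can strengthen or weaken their synchronization. We prove that, at short delay and high gain, it can approach both extremes. For suitable fixed neurons, noise intensities and delay, raising the gain alone takes the phase synchronization index from arbitrarily near 0 to arbitrarily near 1, and then back. The suppression result also holds at the neuron parameters of the earlier simulations, for couplings up to 0.1.

## I. Introduction

An excitable neuron can be made to fire by noise alone [1], and coupled neurons of this kind can synchronize [2]. Excessive synchrony is associated with neurological disease, and delayed feedback has been proposed as a way to regulate it [3].

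The scheme of Pyragas [4] was applied to a single noise-driven neuron in [5]. Hauschildt, Janson, Balanov and Schöll [6] applied it to one member of a coupled pair, and showed numerically that it can enhance or weaken their synchronization. They also reported two limitations. Perfect synchronization was reached only when the uncontrolled pair was already close to it. In weakly or moderately synchronized pairs, the feedback could not destroy the synchronization.

Later simulations treated multiple delays [7] and other ways of inserting the control force [8]; see also [9]. In [8], strong suppression was found at particular delays by feeding back the voltage. Analytical results exist for discrete-state models of one neuron [10], for point-process descriptions of delay-coupled units [11], and for strong coupling without feedback [12]. We know of no theorem on the control of the synchronization index in the model of [6]. An analytical treatment is named as an open task in [7].

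Our aim is to prove that neither limitation is inherent in the model or in the controller. We keep the equations and the synchronization measures of [6] and obtain three results:

- Without control, strong noise in one neuron drives the index to 0 (Theorem 1).
- However strong that noise is, local feedback brings the index and the ratio of interspike intervals arbitrarily near 1, provided the voltages are fast enough and the other noise is weak enough (Theorem 2).
- Stronger feedback makes the index exponentially small (Theorem 3).

Three ideas are borrowed. A short delay renormalizes a time constant [13]. The jump of one relaxation unit can trigger another, which is the fast threshold modulation of Somers and Kopell [14]. Noise expels trajectories from unstable slow branches [15]. The forms needed here are proved below.

Section II introduces the model and the measures and treats the uncontrolled pair. Section III treats the feedback. Section IV discusses the scope of the results.

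## II. Dynamics of the two neurons without control

For $(i,j)=(1,2),(2,1)$, the model of [6] is

$$\epsilon_i\dot x_i=x_i-\frac{x_i^3}{3}-y_i+C(x_j-x_i),\qquad dy_i=(x_i+a)\,dt+D_i\,dW_i, \tag{1}$$

where $W_1,W_2$ are independent Wiener processes. Throughout,

$$a=1.05,\quad 0<C\le0.1,\quad 0<\epsilon_1,\epsilon_2\le0.1,\quad D_1\ge0,\quad 0\le D_2\le0.1. \tag{2}$$

Reference [6] uses this $a$, with $\epsilon_1=0.005$, $\epsilon_2=0.1$ and $D_2=0.09$. The letter $c$ denotes constants that may change from line to line, and $u_\pm=\max(\pm u,0)$.

### A. Properties of a single neuron

Put $b=\sqrt{1-C}$ and $h(x)=b^2x-x^3/3$. The cubic has local extrema $h(\pm b)=\pm H$, where $H=2b^3/3$. The voltage equation becomes

$$\epsilon_i\dot x_i=h(x_i)-v_i,\qquad v_i=y_i-Cx_j. \tag{3}$$

We detect spikes with two thresholds $\pm\theta$, where $\theta=0.9<b$. A *spike* occurs when $x_i$ reaches $\theta$ for the first time since it was last at $-\theta$.

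A downward passage through $\theta$ requires $v_i\ge h(\theta)$. An upward passage through $-\theta$ requires $v_i\le-h(\theta)$. Hence, between two spikes,

$$\max v_i-\min v_i\ge2h(\theta)\ge1.134. \tag{4}$$

We also use two elementary bounds. For $d\ge0$,

$$h(x+d)-h(x)\le d-d^3/12\le4-d. \tag{5}$$

Moreover,

$$\max_i|x_i(t)|\le c\Big(1+\max_i\sup_{[t-1,t]}|y_i|^{1/3}\Big), \tag{6}$$

because $m=\max_i|x_i|$ satisfies $\dot m\le-m^3$ whenever $m^3/6\ge m+\max_i|y_i|$.

The first lemma says that a neuron fires if its input is approximately Brownian.

**Lemma 1.** Let $x,v$ be continuous adapted processes with $\epsilon\dot x=h(x)-v$ and $0<\epsilon\le0.1$. Let $B$ be a Wiener process, let $\sigma>0$ be known at time 0, and let $\ell\ge100$. Let $\Omega$ be the event that

- (i) the averages of $x+a$ over $[0,\ell]$ and over $[\ell,2\ell]$ have modulus below $0.1$;
- (ii) $\big|v(t)-v(s)-\int_s^t(x+a)-\sigma(B_t-B_s)\big|<1.3$ for all $s,t\in[0,2\ell]$ with $0\le t-s\le1$.

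Given the past at time 0, the probability that $\Omega$ occurs with no spike in $[0,2\ell]$ is at most $(1-p)^{\ell/10}$. Here $p$ is the probability that a standard normal variable exceeds $7.7/\sigma$. If $\sigma\le0.1$ and $\ell=e^{31/\sigma^2}$, this bound is at most $1/\ell$.

*Proof.* Suppose $\Omega$ occurs with no spike. By (i), $x<-\theta$ somewhere in $[0,\ell]$, so $x<\theta$ throughout $[\ell,2\ell]$. By (i) again, $x\ge-2$ on a subset of $[\ell,2\ell]$ of measure at least $0.29\ell$.

Call $s$ *ready* if $x(s)\ge-2$ and $\dot x(s)\ge-3$. Every $t\in[\ell+1,2\ell]$ with $x(t)\ge-2$ has a ready time in $[t-1,t]$, since otherwise $x(t-1)>1$. Let $s_1$ be the first ready time from $\ell$ on, and $s_{k+1}$ the first from $s_k+1$ on. The intervals $[s_k,s_k+2]$ cover all such $t$. So at least $\ell/10$ of these stopping times lie in $[\ell,2\ell-1]$.

At each of them, $v(s)\le h(-2)+0.3\le1.167$. Integrate the voltage equation over $[s,s+1]$, using (ii) and $h(x)\ge-2/3$:

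$$0.29\ge\epsilon[x(s+1)-x(s)]\ge-0.667-1.167-0.975-1.3-\sigma\int_s^{s+1}(B_t-B_s)\,dt .$$

Thus the last integral exceeds $-4.4/\sigma$. Given the past at $s_k$, it is centered Gaussian with variance $1/3$, so this has probability at most $1-p$. Successive conditioning gives the bound. For $\sigma\le0.1$ we have $p\ge e^{-30/\sigma^2}$, which gives the last statement. ∎

### B. Measures of cooperative dynamics

A *stationary state* is a solution on the whole time axis that is stationary jointly with the noise increments and does not anticipate them. We write $\langle\cdot\rangle$ for expectation and $\|\cdot\|_p$ for the $L^p$ norm. In an ergodic state, expectations are time averages. All results below hold for every stationary state, so uniqueness is not needed.

**Timescales.** If $r_i$ is the mean number of spikes of neuron $i$ per unit time, its mean interspike interval is $\langle T_i\rangle=1/r_i$. The ratio $\langle T_1\rangle/\langle T_2\rangle$ measures frequency synchronization.

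**Synchronization.** The phase $\varphi_i$ grows linearly by $2\pi$ between consecutive spikes and is a multiple of $2\pi$ at each spike. We set it to zero if the neuron never fires. The 1:1 synchronization index is

$$\gamma=\big|\langle e^{\mathrm i(\varphi_1-\varphi_2)}\rangle\big|\in[0,1]. \tag{7}$$

**Lemma 2.** For $0<\ell\le R$,

$$\gamma\le2P(\text{neuron 2 has no spike in }[0,\ell])+P(\text{neuron 1 has two or more spikes in }[-2R,2R])+9\sqrt{\ell/R}.$$

*Proof.* By stationarity we may average the exponential in (7) over $[0,S]$, where $S=\sqrt{\ell R}$. If neuron 1 has at most one spike in $[-2R,2R]$, then $\varphi_1$ varies by at most $2\pi S/R$ on $[0,S]$. The integral of $e^{-\mathrm i\varphi_2}$ over a complete interspike interval vanishes. So if neuron 2 fires in both $[0,\ell]$ and $[S-\ell,S]$, its average over $[0,S]$ has modulus at most $2\ell/S$. Add these two errors and the probabilities of the exceptions. ∎

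### C. Loss of synchronization under strong noise

**Lemma 3.** With $D=1+D_1$ and an absolute constant $c$,

$$\|x_1\|_4\le cD^{1/2},\quad\|x_2\|_4\le cD^{1/6},\quad\|y_1\|_{4/3}\le cD^{3/2},\quad\|y_2\|_{4/3}\le cD^{1/2}. \tag{8}$$

Almost surely, $|x_i(t)|^3+|y_i(t)|=o(|t|)$ as $|t|\to\infty$.

*Proof.* Suppose a nonnegative process $E$ has Itô drift at most $g-f$, where $f,g\ge0$ are stationary. Then $\langle f\rangle\le\langle g\rangle$. Indeed, integration over $[0,T]$ on the event $E(0)\le\sqrt T$, with localization, gives

$$\langle\min(f,n)\rangle\le\langle g\rangle+T^{-1/2}+nP\big(E(0)>\sqrt T\big),$$

and we let $T\to\infty$ and then $n\to\infty$.

The energy $E_i=[\epsilon_i(x_i+a)^2+y_i^2]/2$ has drift $(x_i+a)(h(x_i)+Cx_j)+D_i^2/2$. So $E_1+E_2$ has drift at most $cD^2-(x_1^4+x_2^4)/4$, and $E_2$ has drift at most $c+c|x_1|^{4/3}-x_2^4/4$. This proves the first two bounds.

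The other two follow from

$$\int_0^1y_i\,dt=\int_0^1[h(x_i)+Cx_j]\,dt-\epsilon_i[x_i(1)-x_i(0)]$$

and the equation for the increments of $y_i$. In particular $\sup_{[0,1]}|y_i|$ is integrable. The last claim follows from the Borel–Cantelli lemma and (6). ∎

Let $\Psi_q$ be the even $C^1$ function with $\Psi_q(0)=0$ and $\Psi_q''=\mathbf 1_{(-q,q)}$. It satisfies $|\Psi_q'|\le q$ and $\Psi_q(u)\le q|u|$.

**Theorem 1.** Fix $C$. Without feedback, $\gamma\to0$ as $D_1\to\infty$, uniformly in $\epsilon_1,\epsilon_2,D_2$ and in the stationary state.

*Proof.* Take any sequence of states with $D_1\to\infty$. All order symbols hold in probability.

Itô's formula for $\Psi_q(y_1)$ and stationarity give $\frac12D_1^2P(|y_1|<q)\le q\langle|x_1+a|\rangle$. Together with (8), this shows that $|y_1(0)|$ is of exact order $D_1^{3/2}$.

For $|t|\le D_1^{0.9}+2$, Eqs. (1) and (8) show that $y_1(t)-y_1(0)$ and $y_2(t)$ are uniformly $O(D_1^{1.45})$. By (6), both voltages are uniformly $O(D_1^{1/2})$ for $|t|\le D_1^{0.9}+1$.

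On this interval let $\zeta(t)$ be the unique real root of $h(\zeta)=y_1(t)$. Then $|\zeta(0)|$ is of exact order $D_1^{1/2}$, and $\zeta(t)/\zeta(0)=1+O(D_1^{-0.05})$. Increments of $W_1$ over times at most 1 are uniformly $O(\log D_1)$. The mean value theorem therefore gives, uniformly for $|t-s|\le1$,

$$\zeta(t)-\zeta(s)=\mu\,[W_1(t)-W_1(s)]+o(1),\qquad\mu=D_1/h'(\zeta(0)).$$

The coefficient $\mu$ is known at time 0 and is of exact order 1.

For every $x$ we have $[h(x)-h(\zeta)]/(x-\zeta)\le1-\zeta^2/4$. So (3) can be written as $\dot x_1=-\varrho(t)(x_1-\zeta-e)$, with $\varrho\ge\zeta^2$ and $e=O(D_1^{-1/2})$. Up to an exponentially small error, $x_1(t)$ is thus a weighted average of $\zeta+e$ over the preceding time $D_1^{-1/2}$. The Brownian modulus of continuity gives $x_1-\zeta=o(1)$, uniformly for $|t|\le D_1^{0.9}$.

In particular, neuron 1 has no spike on this interval, with probability tending to 1. For neuron 2, apply Lemma 1 with $\ell=D_1^{0.6}$ and $\sigma B=D_2W_2-C\mu W_1$, so that $\sigma\ge C|\mu|$. Condition (ii) has just been verified. Condition (i) follows from (1) and the bound on $y_2$ in (8). So neuron 2 fires in $[0,2\ell]$ with probability tending to 1. Lemma 2, with $2\ell$ in place of $\ell$ and $R=D_1^{0.8}$, completes the proof. ∎

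## III. Control of synchronization by local delayed feedback

As in [6], only the recovery equation of the first neuron is changed:

$$dy_1=\big(x_1+a+K[y_1(t-\tau)-y_1(t)]\big)\,dt+D_1\,dW_1. \tag{9}$$

We describe the control by the delay $\tau\in(0,1]$ and by $L=1+K\tau\ge1$.

**Theorem 2 (inducing synchronization).** Let $0.005\le C\le0.1$, $\epsilon_2\le C^2/25$, $D_1>0$ and $\delta>0$. For every sufficiently large $L$ there is an $\bar\epsilon>0$ with the following property. For each $\epsilon_1\le\bar\epsilon$, and all sufficiently small $\tau$ and $D_2$,

$$\gamma>1-\delta,\qquad\left|\frac{\langle T_1\rangle}{\langle T_2\rangle}-1\right|<\delta,\qquad\frac1\delta<\langle T_i\rangle<\infty.$$

**Theorem 3 (destroying synchronization).** Fix any parameters in (2) with $D_2>0$. For every sufficiently large $L$ and all sufficiently small $\tau$,

$$\gamma\le\exp(-10/D_2^2).$$

At the values $\epsilon_1=0.005$, $\epsilon_2=0.1$, $D_2=0.09$ of [6], this bound is below $10^{-500}$. It covers the weakly synchronized point $(C,D_1)=(0.1,0.6)$ of that paper. It also covers the point $(0.07,0)$, where the uncontrolled spikes were observed to coincide.

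**Corollary.** Let $C$ and $\epsilon_2$ be as in Theorem 2, and let $\delta>0$. There are positive $\epsilon_1,D_1,D_2,\tau$ and gains $0<K_1<K_2$ such that

$$\gamma|_{K=0}<\delta,\qquad\gamma|_{K=K_1}>1-\delta,\qquad\gamma|_{K=K_2}<\delta .$$

*Proof.* Choose $D_1$ by Theorem 1, which is uniform in $\epsilon_1$ and $D_2$. Choose $L_1$, $\epsilon_1$ and $D_2>0$ by Theorem 2, with $\exp(-10/D_2^2)<\delta$. Choose $L_2>L_1$ by Theorem 3. Finally take $\tau$ small enough for both theorems, and put $K_m=(L_m-1)/\tau$. ∎

### A. Action of the feedback at short delay

Define $z=\big[y_1+K\int_{t-\tau}^ty_1\,ds\big]/L$ and $w=y_1-z$. Equation (9) gives exactly

$$L\,dz=(x_1+a)\,dt+D_1\,dW_1. \tag{10}$$

**Lemma 4.** Stationary states exist. Each satisfies

$$\big\|\sup\nolimits_{[0,1]}|w|\big\|_4\le c(L,D_1)\,\tau^{1/4}. \tag{11}$$

Lemma 3 remains valid, with $c\|w\|_4$ added to the bound on $y_1$.

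*Proof.* Add $\frac K2\int_{t-\tau}^ty_1^2\,ds$ to $E_1$. The feedback then contributes $-\frac K2[y_1(t)-y_1(t-\tau)]^2\le0$ to the drift. So the bounds on $x_1,x_2,y_2$ are unchanged.

Put $\kappa=L-1$ and consider $g'(u)=\kappa[g(u-1)-g(u)]$. Its characteristic equation $s+\kappa=\kappa e^{-s}$ has the simple root 0. There is no other root with $\operatorname{Re}s\ge0$, because such a root satisfies $|s+\kappa|\le\kappa$. Hence every solution converges exponentially to a constant, uniformly over bounded initial histories [16].

Let $g$ be the fundamental solution, with $g(0)=1$ and $g=0$ at earlier times. The quantity $g(u)+\kappa\int_{u-1}^ug$ is conserved, so $g(u)\to1/L$. Variation of constants, with the initial time sent to $-\infty$, gives

$$w(t)=\int_{-\infty}^t\Big[g\Big(\frac{t-s}\tau\Big)-\frac1L\Big]\big[(x_1+a)\,ds+D_1\,dW_1(s)\big].$$

By Hölder's inequality, the drift term contributes $O(\tau^{3/4})$ to (11). The noise term has the law of $\sqrt\tau\,G(t/\tau)$, where $G$ is a fixed continuous stationary Gaussian process. Splitting $[0,1/\tau]$ into unit intervals bounds its contribution by $c\tau^{1/2}(1+1/\tau)^{1/4}$. This proves (11). The bound on $y_1$ now follows as in Lemma 3, using (10) and (11) for its increments.

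For the solution with zero initial history, the same estimates hold after averaging in time. Its time-averaged laws are therefore tight, and any limit is a stationary state. ∎

For fixed $\epsilon_1,\epsilon_2,D_1$, these estimates bound $\|\dot x_i\|_{4/3}$ and the increments of $z$ and $y_2$. Stationary laws are therefore tight for locally uniform convergence whenever the right side of (11) tends to 0. We use two kinds of subsequential limit:

- If $\tau\to0$ at fixed $L$, the limit is a stationary state of the *reduced system*, in which $y_1=z$ obeys (10). We may let $D_2\to0$ at the same time.
- If $L\to\infty$ and $\tau\to0$ fast enough, the limit is a stationary state of the *frozen system*, in which $y_1$ is constant in time.

The moment bounds pass to these limits. So do lower bounds on the probabilities of open sets of paths, in the opposite direction, by the portmanteau theorem.

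Both control theorems need a bound on the voltage of neuron 2 when $y_1$ is frozen.

**Lemma 5.** Let $\epsilon_2\dot x=h(x)-y+I(t)$ and $dy=(x+a)\,dt+D_2\,dW_2$ on $\mathbb R$. Assume that $I$ is measurable and locally bounded, and that $|x|^3+|y|+|I|=o(|t|)$ as $t\to-\infty$. Assume also that, for some $\epsilon\in[0,0.1]$ and all $s,t$,

$$|I(t)-I(s)|\le4C+C^2\int_0^\infty e^{-r}|x(t-\epsilon r)-x(s-\epsilon r)|\,dr. \tag{12}$$

For $t_1\le t_2$, put

$$U(t)=D_2\int_{-\infty}^te^{-(t-s)/6}\,dW_2(s),\qquad\rho(t)=\big(5.5^3+(t_1-t)_+\big)^{1/3}.$$

If $|U|\le4.3\rho$ on $(-\infty,t_2]$, then $|x|<\rho$ there. In particular, $|x|<5.5$ everywhere when $D_2=0$.

*Proof.* Let $\lambda=1/6$ and $k(x)=x+a+\lambda h(x)+\lambda^2\epsilon_2x$. The variable $Y=y+\lambda\epsilon_2x$ satisfies $dY=[k(x)+\lambda I-\lambda Y]\,dt+D_2\,dW_2$. Solve this linear equation and substitute into the voltage equation. For almost every $t$,

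$$\lambda\epsilon_2\dot x(t)+x(t)+a+\lambda U(t)=\int_0^\infty\lambda e^{-\lambda u}\big[k(x(t))-k(x(t-u))+\lambda\big(I(t)-I(t-u)\big)\big]du. \tag{13}$$

The function $k(x)-a=\lambda(mx-x^3/3)$ is odd, with $0<m<7.02$. For $X\ge5.5>2\sqrt m$ and every $x'$, it follows that

$$k(X)-k(x')\le\tfrac\lambda3(x'^3-X^3)_+ .$$

Suppose $|x(t_0)|\ge\rho(t_0)$ for some $t_0\le t_2$. Let $t$ maximize $|x(t)|^3+t$ on $(-\infty,t_0]$, and put $X=|x(t)|$. Then $X\ge\rho(t)$, so $|U(t)|\le4.3X$. For $u\ge0$, maximality gives $|x(t-u)|^3\le X^3+u$, and hence $|x(t-u)|\le X+u/90$.

Multiply (13) by the sign of $x(t)$. The terms with $k$ contribute at most $1/3$. By (12), the terms with $I$ contribute at most $(0.401+0.02X)/6$. The resulting upper bound for $\lambda\epsilon_2\,d|x|/dt$ is at most

$$-X+a+\frac{4.3X}6+\frac13+\frac{0.401+0.02X}6\le-0.08 .$$

Once (12) has been inserted, the bound supplied by (13) is continuous in time. So $d|x|/dt\le-4$ almost everywhere near $t$. Then $|x|^3+t$ is strictly decreasing there, which contradicts maximality. ∎

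### B. Inducing synchronization

In this subsection $C$ and $\epsilon_2$ are fixed as in Theorem 2. We first show that neuron 2 answers an upward jump of neuron 1 with exactly one spike, and is silent otherwise.

Let $X_+(v)\ge b$ and $X_-(v)\le-b$ be the outer roots of $h(X)=v$. Where the root does not exist, set $X_\pm(v)=\pm b$. Both functions are nonincreasing. Since $|h'(x)|\ge2b(|x|-b)$ on the outer branches, they satisfy

$$|X_\pm(v)-X_\pm(v')|\le\sqrt{|v-v'|/b}.$$

For a constant $z$, put $F_\pm(x)=h(x)+CX_\pm(z-Cx)$. Let $x_*=-0.975$.

**Lemma 6.** Let $(x,y)$ be a bounded solution on $\mathbb R$, with $|x|\le5.5$, of

$$\epsilon_2\dot x=F(x)-y,\qquad\dot y=x+a .$$

Here $F$ is one of $F_\pm$ for $t<t_*$ and one of $F_\pm$ for $t>t_*$.

- (a) Unless $F$ changes from $F_-$ to $F_+$, we have $x\le x_*$ at all times.
- (b) If it does, then $x\le x_*$ until $t_*$, and $x$ reaches 1 before $t_*+0.1$. There are no $t_1<t_2<t_3$ with $x(t_1)\ge\theta$, $x(t_2)\le-\theta$ and $x(t_3)\ge\theta$.

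*Proof.* Put $\alpha=\sqrt{\epsilon_2}\le C/5\le0.02$.

*A trapping region.* For $x\le-a$ and either choice of $F$,

$$F(x)-F(x_*)\ge h(x)-h(x_*)-C\sqrt{C(x_*-x)/b}\ge0.0005+0.04\,|x+a|. \tag{14}$$

Indeed, at $x=-a$ the middle expression is at least $0.00192+0.075C-0.089C$. Its derivative with respect to $-x$ is at least $0.1025-0.06$.

Let $Y_-=y-\alpha(x+a)_-$. It is nondecreasing when $x\ge-a$. When $x<-a$, Eq. (14) gives

$$\alpha\dot Y_-=F(x)-Y_--2\alpha|x+a|\ge F(x_*)+0.0005-Y_- .$$

So the inequality $Y_->F(x_*)$ persists, and it forces $\dot x<0$ at $x=x_*$. The region

$$\mathcal T_F=\{x\le x_*,\ Y_->F(x_*)\}$$

is therefore forward invariant. It contains every point with $x=-a$ and $\dot x\le0$. It also contains a neighborhood of the equilibrium $(-a,F(-a))$.

*The distant past.* If $x+a$ keeps one sign near $t=-\infty$, then $y$ converges there. In that case $x+a$ is integrable and Lipschitz, so the solution tends to the equilibrium. Otherwise $x$ crosses $-a$ in both directions at arbitrarily early times. Either way, the solution lies in $\mathcal T_F$ until $t_*$. Since $F_-<F_+$, we have $\mathcal T_{F_+}\subset\mathcal T_{F_-}$. This proves (a).

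*Triggering.* In case (b), put $y_*=h(-a)-Cb+0.15\alpha$ and $Y_+=y+\alpha(x+a)_+$. This variable is nonincreasing when $x\le-a$. On $[-a,x_*]$, convexity of $h$ gives $F_-\le h(-a)-Cb$. So before $t_*$, when $x>-a$,

$$\alpha\dot Y_+=F_-(x)-Y_++2\alpha(x+a)\le y_*-Y_+ .$$

We have $Y_+<y_*$ at upward crossings of $-a$ and near the equilibrium. The alternative above therefore gives $y(t_*)\le y_*$.

For $x\le1$,

$$F_+(x)-y_*\ge2Cb-\tfrac13(a-b)^2(a+2b)-0.15\alpha\ge1.77C-0.0026\ge6\alpha .$$

Here we used $a-b\le0.05+0.52C$ and $0.005\le C\le0.1$.

After $t_*$, consider $Q=y-\alpha(x+a)_+$. While $x\le1$ and $Q\le y_*+\alpha$, we have $F_+(x)-y\ge2.95\alpha$. This implies $\dot Q\le0$ and $\dot x\ge2.95/\alpha>140$. Since $Q(t_*)\le y_*$, the voltage reaches 1 within time $6.5/140$.

*No second spike.* Suppose $t_1,t_2,t_3$ exist. The downward passage through 0 between $t_1$ and $t_2$ has $y\ge F_+(0)$. The later upward passage through $-\theta$ has $y\le F_+(-\theta)<F_+(0)$. For $y$ to decrease in between, $x$ must descend to $-a$. The solution then enters $\mathcal T_{F_+}$, which contradicts $x(t_3)\ge\theta$. ∎

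We now transfer this to the full system. Given $Z$ and $\eta$, call a time $t_0$ *good* if the following hold on $[t_0-1/\eta,t_0+1/\eta]$:

- (G1) All four variables have modulus below $Z$.
- (G2) Both $y_1$ and $D_2W_2$ oscillate by less than $\eta$.
- (G3) The total time during which $|x_1|\le b-\eta$ is less than $\eta$.

**Lemma 7.** For all $Z$ and $n\ge3$ there is an $\eta>0$ such that the following holds when $\epsilon_1\le\eta$. At a good time $t_0$, we have $|x_2(t_0)|<5.6$. If either neuron fires at $t_0$, then each has exactly one spike in $[t_0-n,t_0+n]$, and these two spikes are less than 1 apart.

*Proof.* Suppose not. Take a sequence of counterexamples with $t_0=0$ and summable values of $\eta$. We pass to subsequences as needed. Then $y_1$ tends to a constant $z$, and $(x_2,y_2)$ tends locally uniformly to a bounded pair $(x,y)$. Also $x_1$ tends weak-$*$ to a function $\bar x_1$. Put $v=z-Cx$.

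Let $u=\epsilon_1\dot x_1=h(x_1)-y_1+Cx_2$. On any bounded interval,

$$\int u^2\,dt=\epsilon_1\int[h(x_1)-y_1(0)+Cx_2]\,dx_1+O(\eta)=O(\eta),$$

by integration by parts and the boundedness of $\dot x_2$. So we may assume $h(x_1(t))\to v(t)$ almost everywhere. Hence $\bar x_1(t)$ lies between the smallest and largest roots of $h=v(t)$.

By (5), $I=C\bar x_1$ satisfies (12) with $\epsilon=0$, after modification on a null set. Lemma 5 gives $|x|<5.5$, so the first claim holds far along the sequence. It also shows that $v$ oscillates by at most $1.1<2h(\theta)$.

By (G3), for almost every $t$ the limit points of $x_1(t)$ are among $X_\pm(v(t))$. At least one of the following two cases occurs.

*Case 1: $\sup v<h(\theta)$.* On intervals exhausting $\mathbb R$, the approximating $x_1$ can meet $\theta$ only by crossing it strictly upward. So it does so at most once. The crossing times tend to some $t_*\in[-\infty,\infty]$, where an infinite value also covers the absence of a crossing. Almost everywhere, $x_1\to X_-(v)$ before $t_*$ and $x_1\to X_+(v)$ afterward. If $t_*$ is finite, the crossing is a spike, because $X_-<-\theta$.

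*Case 2: $\inf v>-h(\theta)$.* Now $x_1$ can meet $-\theta$ only by crossing it strictly downward. The limit is $X_+(v)$ before some $t_*\in[-\infty,\infty]$ and $X_-(v)$ afterward. A spike at a bounded time would require $|x_1|<\theta$ on an arbitrarily long preceding interval, which (G3) excludes.

Thus $(x,y)$ satisfies the hypotheses of Lemma 6. Note that $x_*<-\theta$. If the limit has no upward switch, neither approximating neuron fires in a given bounded interval, far along the sequence. If it has one, each fires exactly once in any given bounded interval containing $[t_*-1,t_*+1]$. Both spikes then lie within $0.1+o(1)$ of $t_*$. Either conclusion contradicts the choice of the sequence. ∎

Spikes become rare when $L$ is large. We must therefore show that times which are not good are much rarer still.

**Lemma 8.** Fix $D_1>0$ and $A>0$. There is a $Z$ with the following property. For every $\eta>0$, if $L$ is large, then $\epsilon_1$ is small, and then $\tau$ and $D_2$ are small,

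$$P(\text{some }t\in[0,1]\text{ is not good})\le e^{-AL}.$$

*Proof.* Conditions (G1)–(G3) on $J=[-1/\eta,1+1/\eta]$ define an open set of paths. It suffices to consider the reduced system with $D_2=0$, and to bound each of the three contributions to failure by $e^{-AL}/4$.

*(G1).* Put $M(t)=\max(|z|,|y_2|)$. Suppose $M(t)>Z_0+1$ somewhere in $[-L,0]$, with $Z_0$ large. Let $t\le0$ maximize $M(t)+t/L$, and write $M=M(t)$. Then $M\ge Z_0+|t|/L$. Maximality and (6) give $|x_i|\le cM^{1/3}$ on $[t-2L,t]$.

Assume that $D_1W_1/L$ oscillates by at most $M^{1/3}/2$ on this interval. Then $z$ varies there by $O(M^{1/3})$, and $y_2$ varies by $O(M^{1/3})$ on $[t-1,t]$.

If $z(t)=M$, then $v_1\ge M/2$ on $[t-2L,t]$. So $\epsilon_1\dot x_1\le-M/6$ wherever $x_1\ge-M^{1/3}$, and hence $x_1\le-M^{1/3}$ on $[t-L,t]$. This gives

$$z(t)-z(t-L)\le a-M^{1/3}/2<-1,$$

which contradicts maximality. If $y_2(t)=M$, the same argument on $[t-1,t]$ gives $\dot y_2(t)<-1$, again a contradiction. The cases with value $-M$ are the same with signs reversed.

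So for some integer $k\ge0$, the process $D_1W_1/L$ oscillates by more than $(Z_0+k)^{1/3}/2$ on $[-(k+3)L,-kL]$. This has probability at most

$$\sum_{k\ge0}2\exp\Big[-\frac{(Z_0+k)^{2/3}L}{96D_1^2}\Big].$$

For $Z_0$ large, depending only on $A$ and $D_1$, the sum is below $e^{-AL}/4$. Stationarity and (6) now give (G1) with $Z=cZ_0$, once $L>|J|+1$.

*(G2).* Under (G1), the drift moves $z$ by $O(1/L)$ on $J$. The noise term oscillates by $\eta/2$ or more with probability at most $2e^{-cL^2}$. This estimate and the previous one are uniform in $\epsilon_1$.

*(G3).* Fix $L$. Constants may now depend on everything except $\epsilon_1$ and $q$. Write $dv_1=f\,dt+(D_1/L)\,dW_1$, where $f=(x_1+a)/L-C\dot x_2$ satisfies $\|f\|_{4/3}\le c$. Put $u=h(x_1)-v_1$.

The integrable stationary process $x_1v_1-\int_0^{x_1}h$ has drift $x_1f-u^2/\epsilon_1$. Hence $\langle u^2\rangle\le c\epsilon_1$.

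Take a smooth $\chi$ with $0\le\chi\le1$, supported in $[-b,b]$ and equal to 1 on $|x|\le b-\eta$. The drift of $\chi(x_1)\Psi_q(u)$ is

$$\frac{\chi'\Psi_q\,u}{\epsilon_1}+\frac{\chi\,h'(x_1)\,\Psi_q'\,u}{\epsilon_1}-\chi\Psi_q'f+\frac{D_1^2}{2L^2}\,\chi\,\mathbf 1_{|u|<q},$$

and its mean is zero. The second term is nonnegative, because $h'\ge0$ on $[-b,b]$. The first and third have means of order at most $q$. Consequently

$$\langle\chi(x_1)\rangle\le cq+P(|u|\ge q)\le cq+c\epsilon_1/q^2 .$$

Take $q=\epsilon_1^{1/3}$. By Markov's inequality, (G3) fails with probability $O(\epsilon_1^{1/3})$. ∎

*Proof of Theorem 2.* Put

$$\sigma=D_1/\sqrt L,\qquad\ell=e^{31/\sigma^2},\qquad T=2L\ell,\qquad A=200/D_1^2,\qquad\beta=e^{-AL}.$$

Then $T\beta^{1/4}\to0$ as $L\to\infty$. Fix a large $n$, take $Z$ from Lemma 8, and take $\eta$ from Lemma 7. Below, $o(1)$ refers to $L\to\infty$, with $\epsilon_1$ and then $\tau,D_2$ sufficiently small.

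*Neuron 1 fires.* By Lemma 8 and (11), with probability $1-o(1)$ every time in $[-T-3,T+3]$ is good and $|w|<0.05$ there.

Apply Lemma 1 to neuron 1 in the time variable $t/L$, with $\epsilon=\epsilon_1/L$. By (10), the noise intensity is $\sigma$ and the error in (ii) is an increment of $w-Cx_2$. By Lemma 7 its modulus is below $0.1+1.12$. Condition (i) holds with probability $1-o(1)$, by (10) and the moment bound on $z$.

Thus neuron 1 fires in $[0,T]$ with probability $1-o(1)$. In particular, $r_1\ge1/(2T)$.

*Phases.* With probability $1-o(1)$, neuron 1 fires in both $[-T-2,-2]$ and $[2,T+2]$, and all of $[-T-3,T+3]$ is good. Lemma 7 then pairs the intervening spikes one to one. Partners are less than 1 apart, and interspike intervals exceed $n$.

After renumbering the spikes, the inverse functions of $\varphi_1$ and $\varphi_2$ differ by less than 1 on this range, while $\dot\varphi_2<2\pi/n$. Hence $\varphi_1(0)-\varphi_2(0)$ lies within $2\pi/n$ of a multiple of $2\pi$, and

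$$\gamma\ge1-2\pi/n-o(1).$$

*Rates.* Let $N_i$ count the spikes of neuron $i$ in $[0,1]$. We always have $N_i\le1+\int_0^1|\dot x_i|\,dt$. This bounds $\|N_2\|_{4/3}$ independently of $L$ and $\epsilon_1$.

On the event $\sup_{[0,1]}|w|\le0.05$, Eq. (4) shows that $z-Cx_2$ varies by at least 1 between spikes of neuron 1. So

$$N_1\le1+2\int_0^1\big(|x_1+a|+|\dot x_2|\big)\,dt+\nu .$$

Here $\nu$ is the largest number of nonoverlapping subintervals of $[0,1]$ on each of which $D_1W_1$ oscillates by at least $1/2$. It has all moments, by the strong Markov property. The right side is therefore bounded in $L^{4/3}$, independently of $L$ and $\epsilon_1$.

The complementary event contributes at most $c(\epsilon_1)P(\sup_{[0,1]}|w|>0.05)^{1/4}$ to $\langle N_1\rangle$. This tends to 0 with $\tau$.

By Hölder's inequality, spikes at times that are not good occur at a rate of at most $c\beta^{1/4}$. Every other spike has a partner, and distinct spikes have distinct partners. Therefore

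$$\frac{|r_1-r_2|}{r_1}\le cT\beta^{1/4}=o(1),\qquad r_i\le\frac1n+o(1).$$

Choosing $n>10/\delta$ proves the theorem. ∎

### C. Destroying synchronization

We now keep $D_2$ fixed and let $L$ grow. Neuron 2 continues to fire under its own noise, but its spikes are too small to carry neuron 1 through a full cycle.

*Proof of Theorem 3.* Suppose the theorem fails. Then there is a sequence of states with $\gamma>e^{-10/D_2^2}$ and $L\to\infty$ that converges to a stationary state of the frozen system. Put

$$\ell=e^{31/D_2^2},\qquad R=e^{53/D_2^2},\qquad J=[t_1,t_2]=[-2R,2R].$$

*Bounds in the frozen system.* Let $\Delta$ denote the difference of a variable at two times with a fixed lag. By (5),

$$\epsilon_1\frac{d}{dt}|\Delta x_1|\le4-|\Delta x_1|+C|\Delta x_2| .$$

Integration from $-\infty$ shows that $I=Cx_1$ satisfies (12) with $\epsilon=\epsilon_1$.

The process $e^{t/6}U(t)$ is a Gaussian martingale with variance $3D_2^2e^{t/3}$. By stationarity, on any unit interval,

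$$P(\sup|U|>4.3r)\le2\exp\Big[-\frac{(4.3r)^2}{6e^{1/3}D_2^2}\Big]\le2e^{-2.2r^2/D_2^2}.$$

Use $r=5.5$ on unit intervals covering $J$. Use $r=(5.5^3+k)^{1/3}$ on $[t_1-k-1,t_1-k]$ for $k\ge0$. Summing, with $D_2\le0.1$, shows that the hypothesis of Lemma 5 fails with probability at most $(8R+6)e^{-66/D_2^2}$.

When that hypothesis holds, $|x_2|<5.5$ on $J$. By (12), $Cx_1$ then oscillates by less than $0.52$ on $J$.

Every unit interval in $J$ then contains a time at which $|\dot x_2|\le11$, and hence $|v_2|\le52$. Choose such times near both ends of $[0,\ell]$, or of $[\ell,2\ell]$. The equation for $y_2$ bounds $|\int(x_2+a)\,dt|$ over that interval by 118 plus the oscillation of $D_2W_2$ on $[0,2\ell]$. By Doob's inequality, this oscillation is below $\ell/20$ except with probability at most $32/\ell$.

*Return to the delayed system.* Consider the open set of paths on which

- $|x_2|<5.5$ on $J$;
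- $y_1$ oscillates by less than $0.03$ on $J$, and $Cx_1$ by less than 1;
- condition (i) of Lemma 1 holds for $x_2$.

By the estimates above, its complement has probability at most $9e^{-13/D_2^2}$ far along the sequence.

On this set $v_1$ oscillates by less than $1.13$ on $J$. By (4), neuron 1 fires at most once there. Both conditions of Lemma 1 hold for neuron 2, with $\sigma=D_2$. Lemmas 1 and 2 give

$$\gamma\le27e^{-13/D_2^2}+\frac2\ell+9\sqrt{\frac{2\ell}R}<e^{-10/D_2^2},$$

a contradiction. ∎

## IV. Summary and conclusions

Delayed feedback on one neuron can produce arbitrarily good 1:1 synchronization in a pair whose uncontrolled index is arbitrarily small. In the same pair, at the same delay, a larger gain removes the synchronization again. The limitations observed in [6], at gains of order one, are therefore not general properties of this control scheme.

The mechanism is that short-delay feedback lengthens the recovery time of the first neuron by the factor $L=1+K\tau$. The jumps of that neuron become widely separated. The second neuron recovers between them and answers each upward jump with one spike. When $L$ is much larger, the spontaneous spikes of the second neuron dominate, and the phases lose their relation.

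The results have definite limits. Theorem 3 covers the neuron parameters of [6] for $C\le0.1$, but not its examples with $C=0.2$. Theorem 2 allows the values $a=1.05$, $C=0.1$, $D_1=0.6$ used there, but needs smaller $\epsilon_2$ and sufficiently small $\epsilon_1$ and $D_2$. The synchronized firing it produces is slow. The required sizes of $L$ and $\tau$ are not explicit. Delays comparable to the interspike interval, correlation times and larger networks are not treated here.
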